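# Convergence of Ollivier's Ricci Flow on Finite Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ollivier asked what happens when the distances between the states of a Markov chain evolve according to their Ricci curvature, with a transition kernel that is either kept fixed or allowed to follow the metric. For finite state spaces, we decide in both cases whether this flow must converge. With a fixed kernel it always does, in continuous and in discrete time, and without surgery. Every edge length is asymptotic to $c\,t^k\exp(-Kt)$, its curvature tends to $K$, and the normalised metric tends to a metric of constant curvature on a quotient of the chain. The exponents do not depend on the initial metric, and they determine a canonical hierarchy of lumpable partitions. The proof treats the flow as a superadditive analogue of a matrix exponential, as in the theory of imprecise Markov chains. With a kernel that follows the metric, convergence can fail: we construct a periodic orbit of the normalised flow.

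## 1 Introduction

Let $\Gamma=(X,E)$ be a finite connected graph with edge lengths $w$, and let $m=(m_x)_{x\in X}$ be a Markov kernel on its vertices. Ollivier [1] defines the Ricci curvature of an edge $xy$ by comparing its length with the transport distance between $m_x$ and $m_y$:
$$\kappa_w(xy):=1-\frac{W_w(m_x,m_y)}{w(xy)}.$$
By analogy with Riemannian geometry, one can then let the lengths evolve according to
$$\frac{d}{dt}w_t(e)=-\kappa_{w_t}(e)\,w_t(e)\quad\text{for all }e\in E.\tag{1}$$
On a tree there is only one route between two vertices. Equation (1) is then linear, and Perron–Frobenius theory describes its solutions. On a general graph, the shortest paths and the optimal couplings change with the lengths, and the equation is non-linear.

Ollivier proposed this flow as Problem N of his list of open problems [2]. He asked what can be said about the evolution, either when the kernel is kept fixed or when it evolves according to some rule. The flow has since become a tool for detecting communities in networks [3], where one runs it for a long time and inspects the result. Its convergence is therefore a basic question.

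For kernels that depend on the lengths, Bai, Lin, Lu, Wang and Yau [4] established existence and uniqueness, and studied the limit on paths and stars. A modified equation is treated in [5], and the long-time behaviour on trees in [6]. The closest result to ours is due to Li and Münch [7]. They prove convergence to constant curvature for a fixed kernel in discrete time, with a surgery that deletes an edge once it becomes too long compared with a neighbouring one. This surgery keeps the ratios of the lengths bounded, and their proof relies on that bound. As far as we know, convergence on general graphs without surgery has remained open.

Our main result, Theorems 6 and 7, settles this question for every finite graph, every fixed kernel and every initial metric. The flow converges, and we determine its asymptotics at every scale, including the scales that collapse. Theorem 10 gives a negative answer for evolving kernels: with a rule of the form used in [4], the normalised flow can be periodic.

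The starting point is that, for a fixed kernel, the right-hand side of (1) is a minimum of linear maps. De Bock [8] studied equations of this kind in order to characterise the ergodicity of imprecise continuous-time Markov chains. His key observation [8, Lemmas 20–22] is that a strict inequality, once present in some coordinate, never disappears. The set of coordinates where a bound is attained can therefore only shrink, and since it is finite, it stabilises. This is what excludes periodicity. We apply this idea to a solution and its own time shift. Related arguments for bounded orbits in discrete time appear in [7, 9, 10].

The additional difficulty here is that different edges can shrink at different exponential and polynomial rates. To identify these rates we use Laurent expansions of resolvents, a classical device in dynamic programming [11]. For maxima of non-negative matrices, growth rates and asymptotic expansions were obtained in [12, 13]. For minima, Bondarenko [14] determined the growth in discrete time up to multiplicative constants. Such bounds do not give convergence of either the normalised metric or the curvature, so we prove exact asymptotics.

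Section 2 fixes the notation. Section 3 introduces min-linear operators, and Section 4 determines the limit behaviour of the equations that they generate. Section 5 shows that the Ricci flow with a fixed kernel is one of these equations, and Section 6 derives its convergence. Section 7 deals with evolving kernels, and Section 8 lists some remaining questions. All proofs are in Appendix A, in the order of the statements.

## 2 Preliminaries

Vectors are compared coordinatewise, and $v>0$ means that every coordinate is positive. We write $v_U$ for the restriction of $v$ to a set $U$ of coordinates. For functions of $t$, $f\sim f'$ means that $f/f'\to1$, and $f\asymp f'$ means that $f/f'$ is eventually bounded above and below by positive constants.

We treat two time sets $\mathbb T$ together. For a number or a square matrix $A$:

- if $\mathbb T=[0,\infty)$, we let $Dv:=dv/dt$ and $g_A(t):=\exp(tA)$;
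- if $\mathbb T=\mathbb N_0$, we let $Dv(t):=v(t+1)-v(t)$ and $g_A(t):=(1+A)^t$.

In both cases $Dg_A=Ag_A$.

Let $\Gamma=(X,E)$ be a finite connected graph with at least one edge. For $w\in[0,\infty]^E$, let $d_w(x,y)$ be the least total length of a path from $x$ to $y$. A *metric on $\Gamma$* is a finite vector $w>0$ such that $w(xy)=d_w(x,y)$ for all $xy\in E$. If $\Gamma$ is complete, these are the ordinary metrics on $X$. Ollivier's original formulation, in which all pairs of points evolve, is therefore included.

A *kernel* $m$ assigns to every $x\in X$ a probability measure $m_x$ on $X$, which need not be supported on the neighbours of $x$. We let
$$W_w(m_x,m_y):=\min_\pi\sum_{x',y'}\pi(x',y')\,d_w(x',y'),$$
where $\pi$ ranges over the couplings of $m_x$ and $m_y$, and $0\cdot\infty:=0$. It is standard that this distance satisfies the triangle inequality.

A partition of $X$ is *lumpable* if $m_x(B)=m_y(B)$ for every block $B$ whenever $x$ and $y$ lie in the same block. The kernel then induces a kernel on the set of blocks.

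Finally, let $\kappa^\alpha_w$ be the curvature for the lazy kernel $\alpha\delta_x+(1-\alpha)m_x$. The Lin–Lu–Yau curvature [15] satisfies
$$\kappa_w^{\rm LLY}:=\lim_{\alpha\uparrow1}\frac{\kappa_w^\alpha}{1-\alpha}=2\kappa_w^{1/2};\tag{2}$$
see [16] and Appendix A.1. Our results for a fixed kernel therefore cover this curvature as well.

## 3 Min-linear operators

**Definition 1 (Min-linear operator).** Let $I$ be a finite set. A map $F\colon\mathbb R^I\to\mathbb R^I$ is min-linear if there are finite non-empty sets $\mathcal A_i\subseteq[0,\infty)^I$ such that
$$F_i(v)=\min_{a\in\mathcal A_i}a\cdot v\quad\text{for all }i\in I.$$
The elements of $\mathcal A_i$ are the *rows* of $F_i$. A *selection* is a matrix whose $i$-th row belongs to $\mathcal A_i$ for every $i$.

Such a map is monotone, superadditive, non-negatively homogeneous and Lipschitz. Hence the equation
$$Dv=F(v)\tag{3}$$
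has a unique solution $v(t)=S_tv(0)$ for every initial value. The maps $S_t$ have the following properties.

**S1:** $S_t$ is continuous and non-negatively homogeneous, and $S_{t+s}=S_tS_s$.

**S2:** If $Du\le F(u)$, $Dv\ge F(v)$ and $u(0)\le v(0)$, then $u(t)\le v(t)$ for all $t$.

**S3:** If $f\le f'$, then $S_tf'-S_tf\ge f'-f$.

**S4:** Suppose that $v>0$ and that, for some $C\ge0$, some $\theta\in(0,1)$ and all large $t$,
$$F(v)\le Dv\le F(v)+C\theta^tv.\tag{4}$$
Then there is a function $\eta(t)\to0$ such that, for all large $t$ and all $s\in\mathbb T$,
$$S_sv(t)\le v(t+s)\le(1+\eta(t))\,S_sv(t).$$

Property S3 is our version of the persistence of strict inequalities in [8]. Taking $f=0$, it also shows that a solution which starts positive stays positive.

## 4 The limit behaviour of min-linear equations

We begin with the case where all coordinates grow at the same purely exponential rate. We allow a small perturbation, because the result will later be applied to a subsystem.

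**Proposition 1.** *Let $F$ be min-linear, let $\rho\ge0$, and let $v>0$ satisfy (4). If $v_i\asymp g_\rho$ for all $i\in I$, then $v(t)/g_\rho(t)$ converges to a vector $c>0$ with $F(c)=\rho c$.*

In general the coordinates grow at different rates. The next result identifies the fastest ones. Its discrete-time version is essentially contained in [14]; we include a proof because we need the construction.

**Proposition 2.** *Let $F$ be min-linear and let $\rho$ be the least spectral radius of its selections. There are a non-empty set $U\subseteq I$, integers $k_i\ge0$ for $i\in U$, and $\theta\in(0,1)$, such that every positive solution of (3) satisfies*
$$v_i\asymp t^{k_i}g_\rho\quad\text{for }i\in U,\qquad v_i=O(\theta^tg_\rho)\quad\text{for }i\notin U.$$

To pass from these bounds to limits, we first apply Proposition 1 to the coordinates with $k_i=0$. We then build a polynomial solution with the same limit on those coordinates, and trap $v$ between two of its time shifts.

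**Theorem 3.** *Let $F$ be min-linear. There are numbers $\lambda_i\ge0$ and integers $k_i\ge0$, depending only on $F$, with the following property. For either time set and every positive solution $v$ of (3), there is a vector $c>0$ such that*
$$v_i(t)\sim c_i\,t^{k_i}g_{\lambda_i}(t)\quad\text{and}\quad\frac{F_i(v(t))}{v_i(t)}\to\lambda_i\qquad\text{for all }i\in I.$$

No irreducibility assumption is needed. If there is a positive eigenvector, the convergence is moreover fast, as it is for value iteration in Markov decision processes [17].

**Proposition 4.** *If $F(c')=\rho c'$ for some $c'>0$, then for every positive solution $v$ of (3), $v(t)/g_\rho(t)$ converges exponentially fast.*

## 5 The Ricci flow with a fixed kernel

**Definition 2 (Ricci flow).** Fix a kernel $m$. A Ricci flow in continuous time is a differentiable family $(w_t)_{t\ge0}$ of metrics on $\Gamma$ that satisfies (1). A Ricci flow with step size $h\in(0,1)$ is a sequence of metrics that satisfies $w_{t+1}=(1-h\kappa_{w_t})w_t$. In both cases, the normalised flow is $w_t/\sum_ew_t(e)$.

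If we let $F(w)(xy):=W_w(m_x,m_y)$, then (1) reads $dw/dt=F(w)-w$. When $\Gamma$ is complete, this is the equation of [8] for an imprecise Markov chain on $X\times X$ whose admissible transitions are the couplings.

**Proposition 5.** *On $[0,\infty)^E$, the map $F$ agrees with a min-linear operator. Every metric $w_0$ is the initial value of a unique Ricci flow, defined for all times. In continuous time, $\exp(t)w_t$ solves (3). With step size $h$, $(1-h)^{-t}w_t$ solves (3) for the operator $\frac{h}{1-h}F$.*

In particular, no edge ever ceases to be a shortest path, so surgery is never needed to continue the flow.

The restriction $h<1$ matters. On a triangle, let $m_x$ be the point mass at the next vertex. The recursion with $h=1$ then permutes the three lengths forever.

## 6 Convergence of the Ricci flow

Combining Theorem 3 with Proposition 5 gives the asymptotics of every edge.

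**Theorem 6.** *For every finite connected graph $\Gamma$ and every kernel $m$, there are numbers $K(e)\le1$ and integers $k(e)\ge0$, $e\in E$, with the following property. For every Ricci flow in continuous time there is a vector $c>0$ such that, for all $e\in E$,*
$$w_t(e)\sim c(e)\,t^{k(e)}\exp(-K(e)t)\quad\text{and}\quad\kappa_{w_t}(e)\to K(e).$$
*The same holds for every step size $h\in(0,1)$, with $(1-hK(e))^t$ in place of $\exp(-K(e)t)$.*

These exponents have a geometric meaning. List the distinct pairs $(K(e),k(e))$ as $(K_1,k_1),\dots,(K_n,k_n)$, by increasing $K$ and, for equal $K$, by decreasing $k$. Let $E_j$ be the set of edges with pair $(K_j,k_j)$. Let $\phi_j(t):=t^{k_j}\exp(-K_jt)$, or $t^{k_j}(1-hK_j)^t$ in discrete time, so that $\phi_{j+1}/\phi_j\to0$.

For $0\le j\le n$, let $\mathcal P_j$ be the partition of $X$ into the connected components of $(X,E_{j+1}\cup\dots\cup E_n)$. These partitions are nested. They run from $\mathcal P_0=\{X\}$ to the partition into singletons, and they depend only on $\Gamma$ and $m$.

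**Theorem 7.** *For every Ricci flow and every $j\in\{1,\dots,n\}$, the limit $w^j:=\lim_t w_t/\phi_j(t)$ exists in $[0,\infty]^E$, and:*

1. *$d_{w_t}/\phi_j(t)\to d_{w^j}$. This limit is finite exactly within the blocks of $\mathcal P_{j-1}$, and zero exactly within the blocks of $\mathcal P_j$.*
2. *$W_{w^j}(m_x,m_y)=(1-K_j)\,w^j(xy)$ for all $xy\in E_j\cup\dots\cup E_n$.*
3. *$\mathcal P_j$ is lumpable.*

*In particular, the normalised flow converges. Its limit induces a metric of constant curvature $K_1$ on the quotient of $(\Gamma,m)$ by $\mathcal P_1$.*

So the flow reveals a quotient of constant curvature. If we magnify the blocks that have collapsed, we again see constant curvature, and so on down to single vertices.

The polynomial factors do occur. On the path with vertices $1,2,3$, let $m_1=\delta_1$, $m_2=\frac12(\delta_1+\delta_2)$ and $m_3=\frac12(\delta_2+\delta_3)$. Then
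$$w_t(12)=w_0(12)\exp(-t/2),\qquad w_t(23)=\big(w_0(23)+\tfrac t2w_0(12)\big)\exp(-t/2).$$
Both curvatures tend to $1/2$, and yet the first edge collapses.

Lumpability is restrictive, so collapse is the exception.

**Corollary 8.** *The following are equivalent: (a) $\Gamma$ has a metric of constant curvature; (b) $n=1$; (c) every normalised Ricci flow converges to a metric on $\Gamma$. The convergence is then exponentially fast. These conditions hold if the only lumpable partitions with connected blocks are $\{X\}$ and the partition into singletons, and hence for Lebesgue-almost every kernel on $X$.*

The flow also finds the best lower curvature bound that any choice of lengths can provide.

**Corollary 9.** *For every Ricci flow,*
$$\lim_{t\to\infty}\min_{e}\kappa_{w_t}(e)=K_1=\sup_w\min_e\kappa_w(e),$$
*where $w$ ranges over the metrics on $\Gamma$.*

## 7 Kernels that follow the metric

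We now turn to the second case of Ollivier's problem. Following [4], we fix a function $\gamma\colon(0,\infty)\to(0,\infty)$ and let
$$m^w_x(y):=\frac{\gamma(w(xy))}{\sum_{z:\,xz\in E}\gamma(w(xz))}\quad\text{for }xy\in E.$$
The lengths evolve by
$$\frac d{dt}w_t=-\kappa^{\rm LLY}_{w_t}\,w_t,\tag{5}$$
where the curvature is computed from the kernel $m^{w_t}$. If $\gamma$ is a power, the curvature is scale invariant, and $w_t/\sum_ew_t(e)$ is the normalised flow of [4].

For constant $\gamma$, Theorem 7 applies. In general, however, lengthening one edge changes the kernel and can slow the growth of another. Property S3 is then lost, and periodicity becomes possible.

**Theorem 10.** *There are a finite connected graph and an exponent $s$, which can be taken arbitrarily close to $5$, such that for $\gamma(w)=w^{-s}$, Equation (5) has a global solution whose normalisation is periodic and not constant. Along this solution, every edge is the unique shortest path between its endpoints, and the ratio of any two lengths stays below $9$. Neither the normalised metric nor the curvature converges.*

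Thus the oscillation is not caused by any degeneration of the metric.

## 8 Conclusions

On a finite state space, Ollivier's Ricci flow with a fixed kernel always converges. It decomposes the chain into a hierarchy of pieces of constant curvature, and this hierarchy does not depend on the initial metric or on the step size. For community detection, it follows that a set of vertices collapses in the limit only if it lies in a block of a lumpable partition. Any other cluster seen in the limit metric has positive diameter.

For evolving kernels, Theorem 10 rules out a convergence theorem that is valid for all smooth decreasing $\gamma$. It does not decide the matter for particular rules, such as $\gamma(w)=1/w$ or the exponential weights of [3], and we have not determined whether our periodic orbits are stable. Infinite state spaces also remain open, since our arguments use finiteness throughout.

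## Appendix A: Proofs

### A.1 Proofs of results in Section 2

*Proof of (2).* Write $m^\alpha_x:=\alpha\delta_x+(1-\alpha)m_x$ and let $\frac12\le\alpha<1$. Then $m_x^\alpha=(2\alpha-1)\delta_x+(2-2\alpha)m_x^{1/2}$. Every coupling of $m_x^\alpha$ and $m_y^\alpha$ gives the pair $(x,y)$ mass at least $2\alpha-1$. Removing this mass shows that
$$W_w(m_x^\alpha,m_y^\alpha)=(2\alpha-1)w(xy)+(2-2\alpha)W_w(m_x^{1/2},m_y^{1/2}).$$
Hence $\kappa_w^\alpha=2(1-\alpha)\kappa_w^{1/2}$. ∎

### A.2 Proofs of results in Section 3

*Proof of S1–S4.* S1 holds because $F$ is Lipschitz and homogeneous.

In discrete time, S2 follows by induction. In continuous time, let $\psi(t):=\max_i(u_i(t)-v_i(t))^+$. Since $F$ is monotone and Lipschitz, $F(u)\le F(v)+C\psi$ for some constant $C$. Hence $\psi(t)\le C\int_0^t\psi$, and $\psi=0$ by Gronwall's inequality.

If $f\le f'$, then $S_tf\le S_tf'$ by S2. Therefore $D(S_tf'-S_tf)=F(S_tf')-F(S_tf)\ge0$, which gives S3.

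The lower bound in S4 is an instance of S2. For the upper bound in continuous time, apply S2 to $u(s):=v(t+s)\exp(-C\int_t^{t+s}\theta^\tau d\tau)$, which satisfies $Du\le F(u)$. In discrete time, iterate the inequality $v(t+1)\le(1+C\theta^t)S_1v(t)$. ∎

### A.3 Proofs of results in Section 4

*Proof of Proposition 1.* Let $u(t):=v(t)/g_\rho(t)$ and $R_s:=S_s/g_\rho(s)$. By S4, for all large $t$ and all $s$,
$$R_su(t)\le u(t+s)\le(1+\eta(t))R_su(t).\tag{6}$$
Let $\Omega$ be the set of limit points of $u$. It is a non-empty compact subset of $(0,\infty)^I$. If $u(t_l)\to z$ with $t_l\to\infty$, then $u(t_l+s)\to R_sz$ by (6). Hence $R_s\Omega\subseteq\Omega$.

Fix $\tau\in\mathbb T$ with $\tau>0$, and let $M(t):=\max_iu_i(t+\tau)/u_i(t)$. By (6), monotonicity and homogeneity,
$$u(t+\tau+s)\le(1+\eta(t+\tau))M(t)\,R_su(t)\le(1+\eta(t+\tau))M(t)\,u(t+s).$$
So $\limsup M\le(1+\eta(t+\tau))M(t)$ for every large $t$. It follows that $M(t)$ converges to some $M_\infty\in(0,\infty)$.

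Now let $z\in\Omega$. Passing to the limit, we find for every $s$ that $R_s(R_\tau z)\le R_s(M_\infty z)$, and that the set
$$Z_s:=\{i\in I:(R_sR_\tau z)_i=M_\infty(R_sz)_i\}$$
is non-empty. By S3, $Z_s$ decreases with $s$. Since $I$ is finite, some $i$ belongs to every $Z_s$. For this $i$, $(R_{l\tau}z)_i=M_\infty^lz_i$ for all $l\in\mathbb N$. These numbers are bounded away from $0$ and $\infty$, so $M_\infty=1$.

Thus $R_\tau z\le z$ for all $\tau\in\mathbb T$ and all $z\in\Omega$. Hence $R_sz$ decreases, as $s\to\infty$, to some $c\in\Omega$. By continuity, $R_sc=c$ for all $s$, which means that $F(c)=\rho c$.

Given $\epsilon>0$, choose a large $t$ with $\eta(t)\le\epsilon$ and $(1-\epsilon)c\le u(t)\le(1+\epsilon)c$. Then (6) gives $(1-\epsilon)c\le u(t+s)\le(1+\epsilon)^2c$ for all $s$. So $u(t)\to c$. ∎

**Lemma 11.** *If $F$ is min-linear, $\beta>0$ and $b>0$, then $\beta r=F(r)+b$ has at most one solution $r>0$.*

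*Proof.* Let $r$ and $r'$ be positive solutions, and suppose that $\mu:=\max_ir_i/r_i'>1$. At a maximising index,
$$\mu\beta r_i'=\beta r_i\le\mu F_i(r')+b_i=\mu\beta r_i'-(\mu-1)b_i,$$
which is impossible. So $r\le r'$, and by symmetry $r=r'$. ∎

In the next lemma, $\chi_j(t):=t^j/j!$ in continuous time and $\chi_j(t):=\binom tj(1+\rho)^{-j}$ in discrete time. In both cases $\chi_0=1$, and $\chi_j$ is a polynomial of degree $j$ with positive leading coefficient.

**Lemma 12.** *Let $F$ be min-linear, let $\rho$ be the least spectral radius of its selections, and let $b>0$. There are a selection $A$, a sequence $\beta_l\downarrow\rho$ with $\beta_l>\rho$, and finitely many vectors $y_j$, none of which depend on $\mathbb T$, such that $r(\beta):=(\beta-A)^{-1}b$ and $q(t):=\sum_j\chi_j(t)y_j$ satisfy:*

*(a) $r(\beta_l)>0$ and $F(r(\beta_l))=Ar(\beta_l)$ for all $l$;*

*(b) $r(\beta)=\sum_jy_j(\beta-\rho)^{-j-1}+O(1)$ as $\beta\downarrow\rho$;*

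*(c) $g_A(t)b=g_\rho(t)\big(q(t)+O(\theta^t)\big)$ for some $\theta\in(0,1)$, and $q\ne0$;*

*(d) for all large $t$, $q(t)\ge0$ and $D(g_\rho q)=A(g_\rho q)=F(g_\rho q)$.*

*Proof.* Let $\beta>\rho$, and let $A_0$ be a selection with spectral radius $\rho$. The iterates of $r\mapsto(F(r)+b)/\beta$, started at $0$, increase and are bounded by $(\beta-A_0)^{-1}b$. Their limit is a positive solution of $\beta r=F(r)+b$. Choose a selection $A_\beta$ with $A_\beta r=F(r)$. Since $r>0$ and $\beta r-A_\beta r>0$, the spectral radius of $A_\beta$ is less than $\beta$.

There are finitely many selections, so a single selection $A$ occurs along some sequence $\beta_l\downarrow\rho$. Its spectral radius is then $\rho$, and (a) holds.

By the Perron–Frobenius theorem, $\rho$ is an eigenvalue of $A$. Let $\Pi$ be the corresponding spectral projection and let $y_j:=(A-\rho)^j\Pi b$. Then (b) is the Laurent expansion of the resolvent, and $g_\rho(t)q(t)=g_A(t)\Pi b$.

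Every other eigenvalue $\mu$ satisfies $|\mu|\le\rho$, and hence $\operatorname{Re}\mu<\rho$ and $|1+\mu|<1+\rho$. This gives the expansion in (c). Since $g_A(t)$ is a non-negative matrix with spectral radius $g_\rho(t)$, we have $\|g_A(t)b\|_\infty\ge g_\rho(t)\min_ib_i$. So $q\ne0$.

Finally, let $\ell$ be a linear form with $\ell(r(\beta_l))\ge0$ for all $l$. By (b), either all the numbers $\ell(y_j)$ vanish or the last non-zero one is positive. In both cases, $\ell(q(t))\ge0$ for large $t$. Apply this to the coordinates and to the finitely many forms $f\mapsto a\cdot f-(Af)_i$ with $a\in\mathcal A_i$. For large $t$, we obtain $q(t)\ge0$ and $F(q(t))=Aq(t)$. Since $g_\rho q=g_A\Pi b$, (d) follows. ∎

*Proof of Proposition 2.* Apply Lemma 12 with any $b>0$. Let $U:=\{i:q_i\ne0\}$ and $k_i:=\deg q_i$. For $i\in U$, the leading coefficient of $q_i$ is positive by (d).

Let $v$ be a positive solution. Since $F(f)\le Af$ for all $f$, S2 gives $v(t)\le Cg_A(t)b$ for some $C$. Next, choose $t_0$ such that (d) holds from $t_0$ onwards, and $\epsilon>0$ such that $v(0)\ge\epsilon g_\rho(t_0)q(t_0)$. Then S2 gives $v(t)\ge\epsilon g_\rho(t+t_0)q(t+t_0)$. Together with (c), these two bounds prove the result. ∎

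This proof shows that $\rho$, $U$ and the degrees $k_i$ can be read off from any positive solution. They are therefore the same for every $b>0$. By Lemma 12, they do not depend on $\mathbb T$ either.

*Proof of Theorem 3.* We prove the asymptotics of $v$ by induction on $|I|$. Let $\rho$, $U$, $k_i$, $A$ and $q$ be as in the preceding proof.

*Step 1: the coordinates outside $U$.* Let $i\notin U$. By Lemma 12(d), $(Aq(t))_i=0$ for large $t$, so the $i$-th row of $A$ vanishes on $U$. Hence the rows of $F_i$ that vanish on $U$, for $i\notin U$, define a min-linear operator on $\mathbb R^{I\setminus U}$.

For such a row, $a\cdot v(t)=O(\theta^tg_\rho(t))$. For any other row, $a\cdot v(t)$ is eventually at least a positive multiple of $g_\rho(t)$. So from some time onwards, $v_{I\setminus U}$ solves the equation of the smaller operator. The induction hypothesis gives its asymptotics, with exponents that depend only on $F$.

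*Step 2: reduction to $U$.* For $i\in U$ and $f\in\mathbb R^U$, let $G_i(f):=\min_{a\in\mathcal A_i}a_U\cdot f$. By Proposition 2, for some $C$ and all large $t$,
$$G(v_U)\le Dv_U\le G(v_U)+C\theta^tv_U.\tag{7}$$
Since $q$ vanishes outside $U$, $g_\rho q_U$ is eventually a positive solution of the equation generated by $G$. Consequently, when Proposition 2 is applied to $G$, it yields the same $\rho$, the whole set $U$, and the same degrees $k_i$.

Let $u:=v_U/g_\rho$ and $L:=\{i\in U:k_i=0\}$. Then $u_i\asymp1$ for $i\in L$, and $u_i\to\infty$ for $i\in U\setminus L$. If $L$ is empty, skip Step 3 and take any $b>0$ in Step 4.

*Step 3: convergence on $L$.* For $i\in L$ and large $t$, $(Aq(t))_i=\rho q_i$ is constant, whereas $q_j(t)\to\infty$ for $j\in U\setminus L$. So the $i$-th row of $A$ vanishes on $U\setminus L$. Hence the rows of $G_i$ that vanish on $U\setminus L$, for $i\in L$, define a min-linear operator $H$ on $\mathbb R^L$.

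These rows stay bounded when applied to $u(t)$, and all other rows tend to infinity. So $G_i(u(t))=H_i(u_L(t))$ for $i\in L$ and large $t$. By (7), $v_L$ satisfies (4) for the operator $H$. Proposition 1 now shows that $u_L(t)\to c$, where $c>0$ and $H(c)=\rho c$.

*Step 4: a matching polynomial solution.* Apply Lemma 12 to $G$, with a vector $b>0$ such that $b_L=c$. Call the resulting selection $B$ and the resulting polynomial $\tilde q$. By Step 2, every $\tilde q_i$ has degree $k_i$ and a positive leading coefficient.

As in Step 3, the rows of $B$ with index in $L$ vanish on $U\setminus L$. So for $r=r(\beta_l)$ and $i\in L$,
$$G_i(r)\le H_i(r_L)\le(Br)_i=G_i(r).$$
Hence $\beta_lr_L=H(r_L)+c$. The vector $c/(\beta_l-\rho)$ solves the same equation, so it equals $r_L$ by Lemma 11. Lemma 12(b) then gives $\tilde q_L\equiv c$.

*Step 5: comparison with time shifts.* Let $R_s$ be the solution operator of $G$, divided by $g_\rho(s)$. By (7) and S4, $u$ satisfies (6). Choose $t_0$ such that $\tilde q(t)>0$ and $R_s\tilde q(t)=\tilde q(t+s)$ for all $t\ge t_0$ and all $s$.

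Fix $\epsilon\in(0,1)$. Choose $t_1$ so large that (6) holds at $t_1$ with $\eta(t_1)\le\epsilon$, that $(1-\epsilon)c\le u_L(t_1)\le(1+\epsilon)c$, and that $u(t_1)\ge\tilde q(t_0)$ on $U\setminus L$. Then choose $t_2\ge t_0$ such that $\tilde q(t_2)\ge u(t_1)$ on $U\setminus L$. Since $\tilde q_L\equiv c$, on all of $U$ we have
$$(1-\epsilon)\tilde q(t_0)\le u(t_1)\le(1+\epsilon)\tilde q(t_2).$$
By (6), it follows that for all $s$,
$$(1-\epsilon)\tilde q(t_0+s)\le u(t_1+s)\le(1+\epsilon)^2\tilde q(t_2+s).$$
Any two time shifts of a non-zero polynomial are asymptotically equivalent, and $\epsilon$ is arbitrary. Hence $u_i\sim\tilde q_i$ for all $i\in U$. This completes the induction, with $\lambda_i:=\rho$ on $U$.

*Step 6: the growth rates.* By the asymptotics just proved, every ratio $v_j/v_i$ converges in $[0,\infty]$. So
$$\frac{Dv_i}{v_i}=\frac{F_i(v)}{v_i}=\min_{a\in\mathcal A_i}\sum_ja_j\frac{v_j}{v_i}$$
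has a limit $\lambda\in[0,\infty]$. Then $t^{-1}\log v_i(t)$ tends to $\lambda$ in continuous time, and to $\log(1+\lambda)$ in discrete time. Hence $\lambda=\lambda_i$. ∎

*Proof of Proposition 4.* By S2, $u:=v/g_\rho$ stays between two positive multiples of $c'$. By Proposition 1, $u(t)\to c>0$ with $F(c)=\rho c$.

Let $F^c$ be the min-linear operator that retains only the rows $a\in\mathcal A_i$ with $a\cdot c=\rho c_i$. Let $R_s$ be its solution operator, divided by $g_\rho(s)$. For small $f$, we have $F(c+f)=\rho c+F^c(f)$. So for large $t$ and all $s$,
$$u(t+s)-c=R_s(u(t)-c).$$
The maps $R_s$ are monotone, and $R_s(f+\mu c)=R_sf+\mu c$ for all $\mu\in\mathbb R$. They are therefore non-expansive for the norm $\|f\|:=\max_i|f_i|/c_i$.

It follows that $Z:=\{f:R_sf\to0\}$ is a closed invariant cone. It contains $u(t)-c$ for large $t$. On the compact set $\{f\in Z:\|f\|=1\}$, the continuous functions $\|R_sf\|$ decrease to zero. By Dini's theorem and homogeneity, there is an $s$ such that $\|R_sf\|\le\frac12\|f\|$ on $Z$. Iterating gives exponential convergence. ∎

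### A.4 Proofs of results in Section 5

*Proof of Proposition 5.* The couplings of $m_x$ and $m_y$ form a polytope that does not depend on $w$. Choose one of its vertices $\pi$ and, for every pair $(x',y')$, a simple path from $x'$ to $y'$. The expected length of the path under $\pi$ is a linear form in $w$ with non-negative coefficients. For $w\ge0$, $F(w)(xy)$ is the minimum of these finitely many forms.

The stated substitutions turn the flow equations into (3), which has a unique solution $v$. This solution is positive by S3. It remains to check that it consists of metrics.

Let $P$ be a path that joins the endpoints of an edge $e$, and let $\ell(w):=\sum_{e'\in P}w(e')-w(e)$. The triangle inequality for the transport distance gives $\ell(F(v))\ge0$. Hence $D\ell(v)\ge0$. Since $\ell(v(0))\ge0$, we have $\ell(v(t))\ge0$ for all $t$. ∎

### A.5 Proofs of results in Section 6

*Proof of Theorem 6.* Apply Theorem 3 to the operator $F$ of Proposition 5, and let $K(e):=1-\lambda_e$ and $k(e):=k_e$. Since $\kappa_w=1-F(w)/w$ is scale invariant, the continuous-time statement follows.

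Multiplying $F$ by a positive constant is a change of time scale in continuous time. It therefore multiplies every $\lambda_e$ by that constant and leaves $k_e$ unchanged. These exponents do not depend on $\mathbb T$. The discrete-time statement now follows from
$$(1-h)\Big(1+\frac h{1-h}\lambda_e\Big)=1-hK(e).\qquad∎$$

*Proof of Theorem 7.* By Theorem 6, $w^j$ exists. It is infinite on $E_1\cup\dots\cup E_{j-1}$, finite and positive on $E_j$, and zero on all other edges.

Both $d_w(x,y)$ and $W_w(m_x,m_y)$ are minima of finitely many non-negative linear forms. They are therefore homogeneous and continuous on $[0,\infty]^E$. This gives statement 1.

For statement 2, divide the identity $W_{w_t}(m_x,m_y)=(1-\kappa_{w_t}(xy))w_t(xy)$ by $\phi_j(t)$ and let $t\to\infty$.

In particular, if $xy\in E_{j+1}\cup\dots\cup E_n$, then $W_{w^j}(m_x,m_y)=0$. Some coupling of $m_x$ and $m_y$ is then supported on pairs that lie in a common block of $\mathcal P_j$. So $m_x(B)=m_y(B)$ for every block $B$. The blocks are connected by such edges, which proves statement 3.

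Finally, $w^1$ is finite and non-zero, so the normalised flow converges to a positive multiple of $w^1$. Since every $w_t$ is a metric, $w^1(xy)=d_{w^1}(x,y)$ for all edges. Hence $w^1$ induces a metric on the quotient graph, whose vertices are the blocks of $\mathcal P_1$.

Couplings project to couplings of the lumped kernel, and every coupling of the lumped kernel lifts. The transport distances on $\Gamma$ and on the quotient therefore agree. By statement 2, the quotient has constant curvature $K_1$. ∎

*Proof of Corollary 8.* If $w$ has constant curvature $K$, then $\exp(-Kt)w$ is a Ricci flow. The exponents are the same for all flows, so $n=1$. Thus (a) implies (b).

If $n=1$, then $w^1$ is a metric of constant curvature by Theorem 7. So (b) implies (a) and (c). Conversely, (c) requires that $w^1>0$, and hence that $n=1$. Exponential convergence follows from (a) and Proposition 4.

If $n\ge2$, then $\mathcal P_1$ is lumpable and has connected blocks. It is not the partition into singletons, because $E_2\ne\emptyset$. It is not $\{X\}$ either, because $d_{w^1}(x,y)=w^1(xy)>0$ for $xy\in E_1$. Lumpability of any such partition imposes a non-trivial linear equation on $m$, and there are only finitely many partitions. ∎

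*Proof of Corollary 9.* By Theorem 6, $\min_e\kappa_{w_t}(e)\to K_1$. So the supremum is at least $K_1$.

Conversely, let $w$ be a metric with $\kappa_w\ge K$. Then $F(w)\le(1-K)w$. By S2, the continuous-time flow started at $w$ satisfies $w_t\le\exp(-Kt)w$. Hence $K_1\ge K$. ∎

### A.6 Proofs of results in Section 7

For a vertex $x$, let $\bar w_x:=\sum_zm_x^w(z)w(xz)$ be the mean length of a step from $x$.

**Lemma 13.** *Suppose that $\Gamma$ has girth at least $30$, that $w>0$, and that the ratio of any two lengths is less than $9$. Then every edge is the unique shortest path between its endpoints, and for all $xy\in E$,*
$$-\kappa_w^{\rm LLY}(xy)\,w(xy)=\bar w_x+\bar w_y-2\big(m_x^w(y)+m_y^w(x)\big)w(xy).$$

*Proof.* A path with at most three edges is shorter than $27\min w$. Any other path with the same endpoints has at least $27$ edges. This proves the first claim. It also shows that the distances between $x$, $y$ and their neighbours are those of the tree formed by the edges at $x$ and $y$.

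On a tree, the transport distance is the sum over all edges of the length multiplied by the net mass that has to cross. For the half-lazy kernel, this mass is $\frac12m_x^w(z)$ on an edge $xz\ne xy$, and similarly at $y$. On $xy$ itself, it is $1-\frac12m_x^w(y)-\frac12m_y^w(x)\ge0$. Now use (2). ∎

*Proof of Theorem 10.* We use Hopf's theorem [18] in the following form. Consider an analytic family of planar vector fields with parameter $s$, and a branch of equilibria. Suppose that at $s_0$ the Jacobian has positive determinant and zero trace, and that the derivative of the trace along the branch is non-zero. Then there are non-constant periodic orbits arbitrarily close to the equilibrium, for parameter values arbitrarily close to $s_0$.

*Step 1: the graph.* Let $N$ be a large integer. We use four classes of vertices, with edges only between consecutive classes:

- a vertex of $X_0$ has $N$ neighbours in $X_1$;
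- a vertex of $X_1$ has $16N$ neighbours in $X_0$ and $N$ in $X_2$;
- a vertex of $X_2$ has $128N$ neighbours in $X_1$ and $N$ in $X_3$;
- a vertex of $X_3$ has $3$ neighbours in $X_2$.

Such a graph exists: take classes of sizes $6144N$, $384N$, $3N$ and $N^2$, and join consecutive classes by disjoint unions of complete bipartite graphs. Since free groups are residually finite, every finite connected graph has finite connected covers of arbitrarily large girth. Covers preserve the numbers above. We may therefore assume that the graph is connected and has girth at least $30$.

*Step 2: a planar system.* Give the three successive layers of edges the lengths $a$, $b$ and $c$. Let $x:=a/b=\exp\xi$ and $y:=c/b=\exp\zeta$, and put
$$p:=\frac{16x^{-s}}{16x^{-s}+1},\qquad q:=\frac{y^{-s}}{y^{-s}+128},\qquad M_1:=1+p(x-1),\qquad M_2:=1+q(y-1).$$
The mean step lengths in $X_1$ and $X_2$ are $bM_1$ and $bM_2$. As long as Lemma 13 applies, (5) reduces to
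$$\begin{aligned}
\dot a&=a+bM_1-\frac aN\Big(2+\frac p8\Big),\\
\dot b&=bM_1+bM_2-\frac bN\Big(2(1-p)+\frac{1-q}{64}\Big),\\
\dot c&=\frac c3+bM_2-\frac{2qc}N.
\end{aligned}$$
Hence $(\xi,\zeta)$ follows a planar vector field that is analytic in $(\xi,\zeta,s,1/N)$. For $1/N=0$, it equals
$$f_1=1+\frac{M_1}x-M_1-M_2,\qquad f_2=\frac13+\frac{M_2}y-M_1-M_2.$$

*Step 3: the equilibrium.* At $s=5$, $x=2$ and $y=\frac14$, we have $p=\frac13$, $q=\frac89$, $M_1=\frac43$ and $M_2=\frac13$. So $f_1=f_2=0$. At this point,
$$\partial_\xi M_1=px-sp(1-p)(x-1)=-\tfrac49,\qquad\partial_\zeta M_2=qy-sq(1-q)(y-1)=\tfrac{16}{27}.$$
The Jacobian with respect to $(\xi,\zeta)$ is therefore
$$J=\frac4{27}\begin{pmatrix}-3&-4\\3&3\end{pmatrix}.$$
It has trace $0$ and determinant $16/243$. In particular, the equilibrium extends to an analytic branch in $s$.

*Step 4: transversality.* At the same point,
$$\partial_sM_1=-\xi p(1-p)(x-1)=-\tfrac29\log2,\qquad\partial_sM_2=-\zeta q(1-q)(y-1)=-\tfrac4{27}\log2.$$
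So $\partial_s(f_1,f_2)=\frac{\log2}{27}(7,-6)$. Let a prime denote the derivative along the branch at $s=5$. Solving $J(\xi',\zeta')^{\mathsf T}=-\partial_s(f_1,f_2)^{\mathsf T}$ gives $\xi'=\zeta'=\frac14\log2$. Hence $M_1'=-\frac13\log2$ and $M_2'=0$.

Since $p(x-1)=M_1-1$ and $(1-p)(x-1)=x-M_1$, we have in general that
$$\partial_\xi f_1=-\frac{M_1}x-(M_1-1)\Big(1-s\Big(1-\frac{M_1}x\Big)\Big).$$
The same formula holds for $\partial_\zeta f_2$, with $M_2$ and $y$. Let $\Lambda:=M_1+M_2$. On the branch, $M_1/x=\Lambda-1$ and $M_2/y=\Lambda-\frac13$. The trace along the branch is therefore
$$\frac{10}3-3\Lambda+s\Big((M_1-1)(2-\Lambda)+(M_2-1)\big(\tfrac43-\Lambda\big)\Big).$$
At $s=5$, we have $\Lambda=\frac53$ and $\Lambda'=-\frac13\log2$. So the derivative of the trace is
$$\log2+\frac13-\frac{10}9\log2=\frac13-\frac{\log2}9>0.$$

*Step 5: the periodic orbit.* By the implicit function theorem, for every large $N$ the hypotheses of Hopf's theorem hold at a parameter $s_N$ and an equilibrium $(\xi_N,\zeta_N)$, where $s_N\to5$ and $(\xi_N,\zeta_N)\to(\log2,-\log4)$. Fix a large $N$. We obtain a non-constant periodic orbit $(\xi,\zeta)$, for some $s$ as close to $s_N$ as we like, along which $a:b:c$ stays close to $2:1:\frac14$.

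The ratio of any two lengths then stays below $9$, so Lemma 13 applies at all times. Integrating the equation for $\dot b/b$ gives a global solution of (5). The normalised metric is an injective function of $(\xi,\zeta)$, so it is periodic and not constant.

The curvatures are periodic as well. If they converged, they would be constant. Then $\dot\xi$ and $\dot\zeta$ would be constant, which is impossible on a non-constant periodic orbit. ∎
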